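\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A short proof of the characterization of $SU_q(\ell+1)$-equivariant
spectral triples for the odd dimensional quantum spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborty and Pal described the odd $SU_q(\ell+1)$-equivariant spectral
triples on the $L_2$ space of $S_q^{2\ell+1}$ and found an optimal one with
nontrivial $K$-homology class. Both results are derived here from the defining
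relations of the sphere, Schur's lemma and Weyl's dimension formula.
A single monomial in each irreducible component takes the place of
Gelfand--Tsetlin bases and Clebsch--Gordan coefficients, and the index is read
off from a weighted shift.
\end{abstract}

\noindent{\bf AMS Subject Classification No.:} 58B34, 46L87, 19K33

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In noncommutative geometry, the metric and smooth structure of a space are
carried by a Dirac operator. When the space is homogeneous under a quantum
group, one would like this operator to respect the symmetry. The requirement is
so restrictive that it is sometimes possible to list all the candidates.

Chakraborty \& Pal did this for $SU_q(2)$ in \cite{c-p1}, and for the spheres
$S_q^{2\ell+1}$ with $\ell>1$ in \cite{c-p}. They showed that the eigenvalues of
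an equivariant Dirac operator on $L_2(S_q^{2\ell+1})$ grow at most linearly in
the highest weight, determined its possible signs, and produced an optimal
$(2\ell+1)$-summable operator that pairs nondegenerately with $K_1$. Their proof
expresses the generators in a Gelfand--Tsetlin basis and estimates the
Clebsch--Gordan coefficients of $SU_q(\ell+1)$. The index is computed by
passing to $q=0$. Pal \& Sundar (\cite{p-s}) later used the same description of
the $L_2$ space to prove regularity and find the dimension spectrum. We know of
no earlier proof of the results of \cite{c-p} that avoids these coefficients.

The purpose of this note is to give such a proof, for both main theorems
(theorems~6.3 and~6.4 in the arXiv version of \cite{c-p}). It rests on the
monomials $z_1^k(z_{\ell+1}^*)^n$. There is one in each irreducible component,
and their norms are bounded above and below. Applying commutators to them gives
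the necessary conditions on the eigenvalues. Schur's lemma turns an inequality
between two of their norms into an operator estimate on a whole component, and
this shows that the conditions are sufficient. For the index, we compare the
relevant Toeplitz operator with a weighted shift. The parameter $q$ stays fixed
throughout, and no formula for the Haar state is needed.

Several ingredients are borrowed. The form of the growth conditions, the
unitary used in the pairing, and the idea of following the sign along paths are
from \cite{c-p}. Highest weight vectors were used to bound the growth of
equivariant Dirac operators by Saurabh (\cite{sau}) for classical spheres; see
also Guin \& Saurabh (\cite{g-s}) for $U_q(2)$. The decomposition of the $L_2$
space goes back to \cite{v-s} and \cite{n-y-m}. We include a proof of it, by
the dimension count familiar from spherical harmonics.

Section~2 fixes the terminology and recalls the labelling of the irreducibles.
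In section~3 we introduce the sphere and draw two consequences from its
relations. Section~4 decomposes the $L_2$ space and contains the main estimate.
The two theorems are proved in section~5.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $0<q<1$, $\ell>1$, $N=\ell+1$, $G=SU_q(N)$ and
$\bbn=\{0,1,2,\ldots\}$.

\subsection{Equivariance}

Let $\tau:A\to A\otimes C(G)$ be an action on a unital $C^*$-algebra with a
given dense $*$-subalgebra $\cla$. A covariant representation on a Hilbert
space $\clh$ is a representation $\pi$ of $A$ together with a unitary
representation $U$ of $G$ such that
$U(\pi(a)\otimes I)U^*=(\pi\otimes\id)\tau(a)$ for $a\in A$. We call an operator
$T$ on $\clh$ \textbf{invariant} if $U(T\otimes I)U^*=T\otimes I$.

\begin{dfn}
An \textbf{equivariant Dirac operator} is an invariant self-adjoint operator $D$
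with compact resolvent such that $[D,\pi(a)]$ is bounded for every $a\in\cla$.
It is \textbf{$r$-summable} if the $j$th largest eigenvalue of $(I+|D|)^{-r}$ is
$O(1/j)$.
\end{dfn}

We put $\sgn 0=1$. With $Q=(I-\sgn D)/2$, the pairing of $D$ with $K_1(A)$ is
the homomorphism to $\bbz$ that sends the class of a unitary $\gamma$ to the
index of $Q\pi(\gamma)Q$ on $Q\clh$. It is unchanged if $Q$ is replaced by a
projection that differs from it by a compact operator.

\subsection{Representations of $SU_q(\ell+1)$}

Let $(u_{ij})$ be the fundamental unitary of $G$. Its conjugate representation
is realized by the irreducible unitary matrix
\[
v_{ij}=q^{i-j}u_{ij}^*,\qquad 1\leq i,j\leq N.
\]
The characters $u_{ij}\mapsto\delta_{ij}t_i$, with $|t_i|=1$ and
$t_1\cdots t_N=1$, form the diagonal torus of $G$. Every finite dimensional
unitary representation is an orthogonal sum of weight spaces for this torus.
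Weights are elements of $\bbz^N/\bbz(1,\ldots,1)$. We write $\epsilon_i$ for the
images of the standard basis vectors, so that the positive roots are
$\epsilon_i-\epsilon_j$ with $i<j$.

We use the following standard fact (\cite{w}, \cite{k-s}).
\emph{The irreducibles of $G$ are indexed by the dominant weights
$\lambda=(\lambda_1\geq\cdots\geq\lambda_N)$, and the irreducible $\lambda$ has
the same weights and multiplicities as for the classical group $SU(N)$.}
In particular, it is determined by its lowest weight
$(\lambda_N,\ldots,\lambda_1)$.

For $n,k\in\bbn$, let $\lambda_{n,k}=(n+k,k,\ldots,k,0)$. These weights are
distinct because $\ell>1$. The irreducible $\lambda_{n,k}$ has lowest weight
$n\epsilon_N-k\epsilon_1$, and by Weyl's formula its dimension is
\begin{equation}\label{weyl}
\frac{n+k+\ell}{\ell}\binom{n+\ell-1}{n}\binom{k+\ell-1}{k}
 =s_ns_k-s_{n-1}s_{k-1},
\end{equation}
where $s_m=\binom{m+\ell}{\ell}$ and $s_{-1}=0$.

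%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The odd dimensional quantum spheres}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $A_\ell=C(S_q^{2\ell+1})$ for the universal $C^*$-algebra on generators
$z_1,\ldots,z_N$ with
\begin{align}
z_iz_j&=qz_jz_i\qquad(j<i),\label{r1}\\
z_i^*z_j&=qz_jz_i^*\qquad(i\neq j),\label{r2}\\
z_i^*z_i&=z_iz_i^*+(1-q^2)\sum_{j>i}z_jz_j^*,\label{r3}\\
\sum_i z_iz_i^*&=1,\label{r4}
\end{align}
and $\cla$ for the $*$-algebra generated by the $z_i$. The map
$z_i\mapsto v_{1i}$ embeds $A_\ell$ in $C(G)$ (\cite{v-s}; see also \cite{m-k}),
and the coproduct restricts to the action\footnote{This is the action used in
sections~5 and~6 of \cite{c-p}. In section~3 of the arXiv version, the powers of
$q$ in (\ref{action}) are omitted and (\ref{r2}) is misprinted. Our relations
are those of \cite{h-s} and \cite{p-s}.}
\begin{equation}\label{action}
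\tau(z_i)=\sum_j z_j\otimes v_{ji}.
\end{equation}
The Haar state of $G$ is faithful (\cite{nag}), and we denote its restriction to
$A_\ell$ by $\rho$. As in \cite{c-p}, we take from \cite{v-s} and \cite{h-s} the
fact that $K_1(A_\ell)\cong\bbz$.

By (\ref{r4}), each $z_i$ is a contraction. By (\ref{r3}), $z_N$ is normal. It
is nonzero, since it is a matrix entry of an irreducible representation.

\begin{lmma}\label{gap}
The spectrum of $y=z_N^*z_N$ contains $1$ and lies in $[0,q^2]\cup\{1\}$. Hence
$p=\chi_{\{1\}}(y)$ is a nonzero projection in $A_\ell$ that commutes with
$z_N$. It satisfies $\|(1-p)z_N^k\|\leq q^k$ for $k\in\bbn$, and $pz_i=0$ for
$i<N$.
\end{lmma}
\begin{proof}
For $i<N$, (\ref{r1}) and (\ref{r2}) give $yz_i=q^2z_iy$. Since
$1-y=\sum_{i<N}z_iz_i^*$, we get
\[
y(1-y)=q^2\sum_{i<N}z_iyz_i^*\leq q^2\|y\|(1-y).
\]
So every spectral value $t\neq1$ of $y$ satisfies $t\leq q^2\|y\|$. The spectral
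value $\|y\|>0$ violates this inequality and must therefore be $1$. This proves
the claim about the spectrum, and the norm bound follows by functional calculus.
Finally, $\sum_{i<N}(pz_i)(pz_i)^*=p(1-y)p=0$.
\end{proof}

\begin{lmma}\label{zone}
For $k\geq1$, one has $(z_1^k)^*z_1^k\geq(1-q^{2k})(z_1^{k-1})^*z_1^{k-1}$.
\end{lmma}
\begin{proof}
Let $w=1-z_1z_1^*$, so that $0\leq w\leq1$. By (\ref{r3}) and (\ref{r4}),
$z_1^*z_1=1-q^2w$, and therefore $wz_1=z_1(1-z_1^*z_1)=q^2z_1w$. Induction now
gives $(z_1^k)^*z_1^k=\prod_{j=1}^k(1-q^{2j}w)$, which implies the inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The covariant representation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\clh=L_2(S_q^{2\ell+1})$ be the completion of $A_\ell$ in the norm
$\|a\|_2=\rho(a^*a)^{1/2}$. Left multiplication and the unitary
$U(a\otimes b)=\tau(a)(1\otimes b)$ form a covariant representation on $\clh$,
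which is the one considered in \cite{c-p}. We drop the symbol $\pi$.

For $n,k\in\bbn$, define
\[
\xi_{n,k}=z_1^k(z_N^*)^n\in\clh.
\]
From the definition and (\ref{r2}),
\begin{equation}\label{moves}
z_1\xi_{n,k}=\xi_{n,k+1},\qquad z_N^*\xi_{n,k}=q^k\xi_{n+1,k}.
\end{equation}
Lemma~\ref{zone} gives
\begin{equation}\label{ratio}
\|\xi_{n,k}\|_2^2\geq(1-q^{2k})\|\xi_{n,k-1}\|_2^2\qquad(k\geq1).
\end{equation}
Also $\|\xi_{n,0}\|_2^2=\rho(y^n)\geq\rho(p)>0$. Thus, for all $n$ and $k$,
\begin{equation}\label{norms}
\delta\leq\|\xi_{n,k}\|_2\leq1,\qquad\mbox{where }
\delta^2=\rho(p)\prod_{j\geq1}(1-q^{2j})>0.
\end{equation}

Let $V_{n,k}$ be the span of all words with $n$ letters from the $z_i^*$ and $k$
letters from the $z_i$. By (\ref{action}), it is a subrepresentation of $U$.
For $\alpha\in\bbn^N$, write $z^\alpha=z_1^{\alpha_1}\cdots z_N^{\alpha_N}$ and
$|\alpha|=\sum_i\alpha_i$.

\begin{ppsn}\label{decomp}
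Each $\xi_{n,k}$ lies in an irreducible subrepresentation $\clh_{n,k}$ of type
$\lambda_{n,k}$. These subspaces are mutually orthogonal, and
\begin{equation}\label{filt}
V_{n,k}=\bigoplus_{j=0}^{\min(n,k)}\clh_{n-j,k-j}.
\end{equation}
In particular, their algebraic direct sum is $\cla$, which is dense in $\clh$.
\end{ppsn}
\begin{proof}
Reordering words by (\ref{r1})--(\ref{r3}), we see that $V_{n,k}$ is spanned by
the $s_ns_k$ monomials $z^\alpha(z^\beta)^*$ with $|\alpha|=k$ and $|\beta|=n$.
As $z_i$ has weight $-\epsilon_i$, such a monomial has weight
\[
(n\epsilon_N-k\epsilon_1)+\sum_i\alpha_i(\epsilon_1-\epsilon_i)
+\sum_i\beta_i(\epsilon_i-\epsilon_N).
\]
So $n\epsilon_N-k\epsilon_1$ is the lowest weight of $V_{n,k}$, and its weight
space is spanned by the nonzero vector $\xi_{n,k}$. When $V_{n,k}$ is split into
irreducibles, this line lies in one summand $\clh_{n,k}$. That summand has
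lowest weight $n\epsilon_N-k\epsilon_1$ and so is of type $\lambda_{n,k}$. The
$\clh_{n,k}$ are pairwise inequivalent, hence orthogonal.

Multiplying by (\ref{r4}) shows that $V_{n-1,k-1}\subseteq V_{n,k}$. Therefore
$V_{n,k}$ contains the right hand side of (\ref{filt}). By (\ref{weyl}), the
dimensions of the summands there add up to $s_ns_k\geq\dim V_{n,k}$, so equality
holds.
\end{proof}

By Schur's lemma, a bounded invariant operator is a scalar on each
$\clh_{n,k}$. Let $P_{n,k}$ be the projection onto $\clh_{n,k}$; it is
invariant. Spaces with a negative index are understood to be zero.

\begin{lmma}\label{twoterm}
For all $i$, $n$ and $k$, one has
$z_i\clh_{n,k}\subseteq\clh_{n,k+1}\oplus\clh_{n-1,k}$.
\end{lmma}
\begin{proof}
We have $z_i\clh_{n,k}\subseteq V_{n,k+1}=\bigoplus_{j\geq0}\clh_{n-j,k+1-j}$.
For $j\geq2$, the space $z_i^*\clh_{n-j,k+1-j}$ lies in $V_{n+1-j,k+1-j}$, which
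is orthogonal to $\clh_{n,k}$ by (\ref{filt}). So only $j=0$ and $j=1$
contribute.
\end{proof}

The next lemma is what replaces the Clebsch--Gordan estimates.

\begin{lmma}\label{decay}
For all $i$, $n$ and $k$, one has $\|P_{n,k}z_iP_{n+1,k}\|\leq q^k$.
\end{lmma}
\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. The operator
$T=\sum_iz_iP_{n,k-1}z_i^*$ is invariant, because covariance and the unitarity
of $v$ give
\[
U(T\otimes I)U^*=\sum_{j,m}z_jP_{n,k-1}z_m^*\otimes\sum_iv_{ji}v_{mi}^*
=T\otimes I.
\]
Hence $T$ is a scalar $t$ on $\clh_{n,k}$, and we may estimate $t$ on the vector
$\xi_{n,k}$. Keeping only the term $i=1$, and using the Cauchy--Schwarz
inequality and (\ref{moves}), we find
\[
t\|\xi_{n,k}\|_2^2\geq\|P_{n,k-1}z_1^*\xi_{n,k}\|_2^2
\geq\frac{|\langle\xi_{n,k-1},z_1^*\xi_{n,k}\rangle|^2}{\|\xi_{n,k-1}\|_2^2}
=\frac{\|\xi_{n,k}\|_2^4}{\|\xi_{n,k-1}\|_2^2}.
\]
By (\ref{ratio}), it follows that $t\geq1-q^{2k}$. Now let $\eta\in\clh_{n,k}$
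be any unit vector. Since $P_{n+1,k}\leq I-P_{n,k-1}$, relation (\ref{r4}) gives
\[
\sum_i\|P_{n+1,k}z_i^*\eta\|_2^2
\leq\sum_i\|z_i^*\eta\|_2^2-\langle\eta,T\eta\rangle=1-t\leq q^{2k}.
\]
Thus $\|P_{n+1,k}z_i^*P_{n,k}\|\leq q^k$, and we take adjoints.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivariant spectral triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Applying Schur's lemma to the resolvent, we see that the invariant self-adjoint
operators on $\clh$ are exactly the operators
\begin{equation}\label{diag}
D=\sum_{n,k}d(n,k)P_{n,k},\qquad d(n,k)\mbox{ real}.
\end{equation}
Such a $D$ has $\cla$ as a core, and it has compact resolvent if and only if
$|d(n,k)|\to\infty$ as $n+k\to\infty$. In the notation of \cite{c-p}, the space
$\clh_{n,k}$ is spanned by the vectors $e_{\mathbf{r}^{nk},\mathbf{s}}$, our
$d(n,k)$ is $d(\mathbf{r}^{nk})$, and $n+k$ is $r_{11}$.

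\begin{ppsn}\label{growth}
The operator {\rm(\ref{diag})} has bounded commutators with $\cla$ if and only
if there is a $c>0$ such that, for all $n,k\in\bbn$,
\begin{equation}\label{cond}
|d(n,k+1)-d(n,k)|\leq c,\qquad|d(n+1,k)-d(n,k)|\leq cq^{-k}.
\end{equation}
\end{ppsn}
\begin{proof}
By (\ref{moves}),
\begin{align*}
[D,z_1]\xi_{n,k}&=\bigl(d(n,k+1)-d(n,k)\bigr)\xi_{n,k+1},\\
[D,z_N^*]\xi_{n,k}&=q^k\bigl(d(n+1,k)-d(n,k)\bigr)\xi_{n+1,k}.
\end{align*}
If these two commutators are bounded, then (\ref{cond}) follows from
(\ref{norms}).

Conversely, assume (\ref{cond}). By lemma~\ref{twoterm}, on the core $\cla$ we
have
\begin{align*}
[D,z_i]={}&\sum_{n,k}\bigl(d(n,k+1)-d(n,k)\bigr)P_{n,k+1}z_iP_{n,k}\\
&-\sum_{n,k}\bigl(d(n+1,k)-d(n,k)\bigr)P_{n,k}z_iP_{n+1,k}.
\end{align*}
Every term has norm at most $c$; for the second sum this uses
lemma~\ref{decay}. Within each sum, the terms have mutually orthogonal initial
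spaces and mutually orthogonal ranges. Hence $\|[D,z_i]\|\leq2c$. Adjoints and
the Leibniz rule take care of the rest of $\cla$.
\end{proof}

For $F\subseteq\bbn$, write $P_F=\sum_{n\in F}\sum_{k\in\bbn}P_{n,k}$.

\begin{thm}\label{main1}
Every equivariant Dirac operator $D$ on $L_2(S_q^{2\ell+1})$ has the form
{\rm(\ref{diag})}. Moreover,
\begin{enumerate}
\item there is a $c>0$ such that $|d(n,k)|\leq|d(0,0)|+c(n+k)$ for all $n$ and
$k$;
\item there is a finite set $F\subseteq\bbn$ such that $\sgn D$ is a finite rank
perturbation of $I-2P_F$ or of $2P_F-I$.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{cond}), $d$ changes by at most $c$ along each step
$(n,k)\to(n,k+1)$ and each step $(n,0)\to(n+1,0)$. Going from $(0,0)$ to $(n,0)$
and then to $(n,k)$ takes $n+k$ such steps. This proves the first part.

Choose $m$ such that $|d(n,k)|>c$ whenever $\max(n,k)\geq m$. Within this
region, no step can change the sign of $d$. The set $\{(n,k):n\geq m\}$ is
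connected by steps, so $d$ has a constant sign $\sigma$ on it. Likewise, for
each $n<m$, it has a constant sign $\sigma_n$ on $\{(n,k):k\geq m\}$. Put
$F=\{n<m:\sigma_n\neq\sigma\}$. Then $\sgn D$ and $\sigma(I-2P_F)$ agree on
every $\clh_{n,k}$ with $\max(n,k)\geq m$, and these are all but finitely many.
\end{proof}

Now let $D$ be the operator (\ref{diag}) with
\begin{equation}\label{generic}
d(0,k)=-k,\qquad d(n,k)=n+k\quad(n>0).
\end{equation}

\begin{thm}\label{main2}
The operator $D$ given by {\rm(\ref{generic})} is a $(2\ell+1)$-summable
equivariant Dirac operator, and its pairing with $K_1(A_\ell)$ is an isomorphism
onto $\bbz$. It is optimal: every equivariant Dirac operator $D_0$ on
$L_2(S_q^{2\ell+1})$ satisfies $|D_0|\leq a+b|D|$ for some $a,b>0$.
\end{thm}
\begin{proof}
The differences in (\ref{cond}) all have modulus $1$, except for
$d(1,k)-d(0,k)=2k+1$, which is $O(q^{-k})$. So $D$ is an equivariant Dirac
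operator. As $|D|=n+k$ on $\clh_{n,k}$, optimality is the first part of
theorem~\ref{main1}.

By (\ref{weyl}), the number of eigenvalues of $|D|$ not exceeding $m$ is
\[
\sum_{n+k=m}s_ns_k+\sum_{n+k=m-1}s_ns_k
=\binom{m+2\ell+1}{2\ell+1}+\binom{m+2\ell}{2\ell+1}.
\]
This is of exact order $m^{2\ell+1}$, which gives summability.

It remains to compute the pairing. Up to a rank one operator, $(I-\sgn D)/2$ is
$Q=P_{\{0\}}$. By lemma~\ref{gap}, the element
\[
\gamma=1-p+pz_N^*
\]
is a unitary in $A_\ell$. We claim that $Q\gamma^*Q$ has index $-1$ on $Q\clh$.

Since $\clh_{0,k}=V_{0,k}$, the space $Q\clh$ is the closed span of the
monomials $z^\alpha$. These are mutually orthogonal, because two of different
degrees lie in different $\clh_{0,k}$, and two of the same degree have different
weights. Thus $Q\clh=M\oplus M'$, where $M$ is the closed span of the $z_N^k$,
$k\in\bbn$, and $M'$ is that of the other monomials. Let $S$ act as $z_N$ on $M$
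and as the identity on $M'$. We have
$\|z_N^k\|_2=\|\xi_{k,0}\|_2\in[\delta,1]$, so $S|_M$ is a unilateral weighted
shift whose weights are bounded away from $0$. Hence $S$ is Fredholm of index
$-1$.

Each monomial in $M'$ begins with some $z_i$, $i<N$, and so is killed by $p$.
Therefore $\gamma^*=1+(z_N-1)p$ is the identity on $M'$. On $M$,
lemma~\ref{gap} gives
\[
\|\gamma^*z_N^k-z_N^{k+1}\|_2=\|(1-p)(z_N^k-z_N^{k+1})\|_2\leq2q^k.
\]
So $Q\gamma^*Q-S$ vanishes on $M'$ and sends the basis vector
$z_N^k/\|z_N^k\|_2$ of $M$ to a vector of norm at most $2q^k/\delta$. It is
therefore Hilbert--Schmidt, and the claim follows.

Consequently $Q\gamma Q$ has index $1$. The pairing is thus a surjective
homomorphism from $K_1(A_\ell)\cong\bbz$ to $\bbz$, and hence an isomorphism.
\end{proof}

\begin{rmrk}
Every sign allowed by theorem~\ref{main1} occurs, up to finite rank, for an
optimal operator. Indeed, if $F$ is finite, the eigenvalues of
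$\pm(I-2P_F)|D|$ satisfy (\ref{cond}), since the differences in $n$ have modulus
$1$ for $n$ outside a finite set and are $O(k+1)$ for $n$ in that set.
\end{rmrk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{c-p1} P. S. Chakraborty and A. Pal,
Equivariant spectral triples on the quantum $SU(2)$ group,
\emph{K-Theory} 28 (2003), 107--126.

\bibitem{c-p} P. S. Chakraborty and A. Pal,
Characterization of $SU_q(\ell+1)$-equivariant spectral triples for the odd
dimensional quantum spheres,
\emph{J. Reine Angew. Math.} 623 (2008), 25--42; arXiv:math/0701694.

\bibitem{g-s} S. Guin and B. Saurabh,
Equivariant spectral triple for the quantum group $U_q(2)$ for complex
deformation parameters, arXiv:2102.11473.

\bibitem{h-s} J. H. Hong and W. Szyma\'nski,
Quantum spheres and projective spaces as graph algebras,
\emph{Comm. Math. Phys.} 232 (2002), 157--188.

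\bibitem{k-s} A. Klimyk and K. Schm\"udgen,
\emph{Quantum Groups and Their Representations}, Springer, Berlin, 1997.

\bibitem{m-k} M. H. Mikkelsen and J. Kaad,
The Haar state on the Vaksman--Soibelman quantum spheres, arXiv:2212.10903.

\bibitem{nag} G. Nagy,
On the Haar measure of the quantum $SU(N)$ group,
\emph{Comm. Math. Phys.} 153 (1993), 217--228.

\bibitem{n-y-m} M. Noumi, H. Yamada and K. Mimachi,
Finite dimensional representations of the quantum group $GL_q(n;\mathbb{C})$ and
the zonal spherical functions on $U_q(n-1)\backslash U_q(n)$,
\emph{Japan. J. Math.} 19 (1993), 31--80.

\bibitem{p-s} A. Pal and S. Sundar,
Regularity and dimension spectrum of the equivariant spectral triple for the
odd-dimensional quantum spheres,
\emph{J. Noncommut. Geom.} 4 (2010), 389--439.

\bibitem{sau} B. Saurabh,
Spectral dimension of spheres, arXiv:1803.09407.

\bibitem{v-s} L. L. Vaksman and Ya. S. Soibelman,
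Algebra of functions on the quantum group $SU(n+1)$, and odd-dimensional quantum
spheres, \emph{Algebra i Analiz} 2 (1990), no.~5, 101--120.

\bibitem{w} S. L. Woronowicz,
Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups,
\emph{Invent. Math.} 93 (1988), 35--76.

\end{thebibliography}

\end{document}
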